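\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\IMSE}{\mathrm{IMSE}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{center}
{\large\bf Online Generalized Additive Models:\\ Full Efficiency and the Memory It Requires}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
Online smooth backfitting with $L$ candidate bandwidths has a guaranteed efficiency of $(1+0.183/L+0.003/L^2)^{-1}$ relative to the batch estimate. We construct a one-pass estimate whose asymptotic relative efficiency is at least one. It stores $O(N^{1/5})$ numbers after $N$ observations, accepts blocks of any size and needs no starting value. With slightly more storage it coincides, to first order, with the oracle smoother computed from the full data. For blocks of size at most $N^{1-\delta}$, such agreement is possible with $M$ bits of memory if and only if $M/(N^{1/5}\log N)\to\infty$. We also find the minimax risk for every memory budget. For components of smoothness $s\ge1$ and $K$ blocks of comparable size, it is of order $N^{-2s/(2s+1)}+\{\log(2K)/(NM)\}^{s/(s+1)}+M^{-2s}$.

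\vspace{9pt}
\noindent{\it Key words and phrases:}
Efficiency; Generalized additive models; Memory lower bound; Streaming data
\end{quotation}

\section{Introduction}

A generalized additive model (GAM) describes a transformed regression function by a sum of univariate components \citep{HT}. When the whole sample is available, local linear smooth backfitting estimates each component with the bias and variance of an oracle that knows all the others \citep{MLN,YPM}. Such \emph{batch} estimates revisit every observation whenever new data arrive. An \emph{online} estimate may keep only a summary of the past.

\citet{YY}, in work published as \citet{YYZ}, gave an online version of smooth backfitting. Their method expands the estimating equations to second order and carries $L$ sets of coefficients, one for each candidate bandwidth. Their main result is asymptotic normality, together with the lower bound
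\begin{equation}\label{eq:YY}
\left(1+0.183L^{-1}+0.003L^{-2}\right)^{-1}
\end{equation}
for the relative efficiency. This is below one for every $L$, while the storage is proportional to $L$. Their result on the convergence of the iterations also presupposes a good starting value.

Other online methods attain optimal rates by basis expansions; see \citet{ZS} and \citet{QL} for univariate regression and \citet{CK} for additive regression. For a generalized model with one covariate, \citet{YWZ} match an offline penalized spline to first order, using a growing startup sample and a dense matrix whose dimension is of order $N^{2/3}$. Concerning memory, \citet{QL} show that order $N^{1/(2s+1)}$ units are necessary for the minimax rate under smoothness $s$, and that so many real numbers suffice. \citet{ZS} obtain nearly minimal memory as well. Measured in bits, these results leave a logarithmic gap.

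In this work we remove the loss in \eqref{eq:YY} and close that gap. A coarse stochastic gradient fit turns each observation into a nearly unbiased pseudo-observation of every component. These are summed in a piecewise quadratic basis, and a kernel is applied only when an estimate is requested, so no bandwidth is fixed while the data are read. A series pilot followed by one kernel step is the batch construction of \citet{HM}. What makes it useful here is that the pilot can be computed in one pass with negligible memory. The resulting estimate has the batch bias and at most the batch variance (Theorems \ref{thm:AN} and \ref{thm:eff}). Theorem \ref{thm:mem} gives the exact memory threshold for reproducing the full-data oracle smoother, and Theorem \ref{thm:minimax} gives the minimax rate for every budget.

A logarithmic price for working memory was found by \citet{BGW} for the majority of a stream of random bits, and by \citet{WWD} for the mean of a Gaussian vector. The latter bound the Fisher information of the stored state by Gaussian smoothing, and match the bound by reusing workspace across groups of coordinates. Regression scores are not Gaussian, and our data come in blocks. We therefore prove an inequality for general independent summands (Lemma \ref{lem:info}). It combines the idea of counting information at all time scales, due to \citet{BGW}, with the score-based approach of \citet{BHO}. Our matching upper bound reuses workspace as \citet{WWD} do.

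Section \ref{sec:method} describes the batch benchmark and the estimate. Section \ref{sec:comp} treats storage and finite precision, and Section \ref{sec:th} states the results. All proofs are in the Supplementary Materials at the end. The results are theoretical, and no numerical study is reported.

\section{Methodology}\label{sec:method}

\subsection{The batch benchmark}

Independent copies $(X_t,Y_t)$ of $(X,Y)\in[0,1]^d\times\R$ arrive in blocks of deterministic sizes $n_1,n_2,\ldots$, and $N=n_1+\cdots+n_K$ is the sample size after $K$ blocks. With a known inverse link $\mu$ and a known variance function $V$,
\begin{gather*}
E(Y\mid X=x)=\mu(\beta(x)),\qquad \mathrm{var}(Y\mid X=x)=V(\mu(\beta(x))),\\
\beta(x)=\beta_0+\sum_{j=1}^d\beta_j(x_j),\qquad \int_0^1\beta_j=0 .
\end{gather*}
Every additive function is split into a constant and centred components in this way. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to Lebesgue $L_2$ spaces, and $|\cdot|$ is the Euclidean norm. Let $p$ be the density of $X$, and put
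\[
a=\mu'/V(\mu),\qquad \omega=a\mu',\qquad w(x)=\omega(\beta(x))p(x).
\]
The $j$th marginals of $p$ and $w$ are $p_j$ and $w_j$.

Let $\cK$ be a kernel and $\bar\nu=\int z^2\cK(z)dz$. With a bandwidth $h\asymp N^{-1/5}$, the batch local linear smooth backfitting estimate of the $j$th component is asymptotically normal at interior points, with
\begin{equation}\label{eq:batch}
\text{bias}\quad \tfrac12\bar\nu h^2\beta_j''(x),\qquad \text{variance}\quad \frac{\|\cK\|^2}{Nhw_j(x)}
\end{equation}
\citep{YPM}. Its asymptotic integrated mean squared error is thus
\[
\IMSE_j(h)=\frac{\bar\nu^2h^4\theta_j}{4}+\frac{\|\cK\|^2\sigma_j^2}{Nh},\qquad
\theta_j=\int(\beta_j'')^2p_j,\quad \sigma_j^2=\int\frac{p_j}{w_j}.
\]
If $\theta_j>0$, the minimizer is $h_j^*=\{\|\cK\|^2\sigma_j^2/(\bar\nu^2\theta_jN)\}^{1/5}$.

For $h\le1/2$, the equivalent kernel of local linear smoothing on $[0,1]$ is
\[
\kappa_h(x,u)=\frac{\cK(z)}{h}\,\frac{\nu_2-\nu_1z}{\nu_0\nu_2-\nu_1^2},\qquad
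z=\frac{u-x}{h},\quad \nu_l=\int_{-x/h}^{(1-x)/h}y^l\cK(y)dy .
\]
It equals $\cK(z)/h$ when $h\le x\le1-h$. Define the \emph{oracle smoother}
\begin{gather}
\beta_j^\circ(x;h)=\langle\kappa_h(x,\cdot),\beta_j\rangle+\frac1N\sum_{t=1}^N\zeta_{tj}^\circ\,\kappa_h(x,X_{tj}),\label{eq:oracle}\\
\zeta_{tj}^\circ=a(\beta(X_t))\{Y_t-\mu(\beta(X_t))\}/w_j(X_{tj}).\nonumber
\end{gather}
This is the linearized form of the local linear estimate that uses all the data and knows the other components. Its bias and variance are those in \eqref{eq:batch}.

\subsection{Online estimation}\label{sec:online}

Let $\cP_m$ consist of the functions that are quadratic on each of $m$ equal cells of $[0,1]$, with no continuity imposed. Let $\Pi_m$ be the orthogonal projection onto $\cP_m$ and $\Gamma_m(u,u')$ its kernel. The additive functions with components in $\cP_J$ form a space $\cA_J$, with reproducing kernel
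\[
\Gamma_J^{\cA}(x,x')=1+\sum_{j=1}^d\{\Gamma_J(x_j,x_j')-1\}.
\]

The observations with $2^{r-1}\le t<2^r$ form \emph{epoch} $r$, of length $T_r=2^{r-1}$. Epochs are unrelated to blocks. Put $J_r=2^{\lfloor r/6\rfloor}$ and $\gamma_r=r^32^{-r}$. The user chooses a resolution $m_r$, a power of two of order at least $2^{r/5}$.

To avoid assuming a known bound on $\beta$, take $0=\Lambda_0\le\Lambda_1\le\cdots\to\infty$ growing so slowly that, for large $r$, each of $\mu',1/\mu',|\mu''|,a,|a'|,\omega,|\omega'|$ is at most $r$ on $[-\Lambda_r,\Lambda_r]$. On this interval let $\mu_r,a_r,\omega_r$ equal $\mu,a,\omega$. Outside it, continue $\mu_r$ along its tangent lines and $a_r,\omega_r$ as constants.

Start with $\wh f_0=0$, $\wh w_{0j}=1$ and $\Sigma_j=0$. Three recursions run side by side during epoch $r$.

\begin{enumerate}
\item \emph{Pilot.} Set $f=0$ at the beginning of the epoch and update
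\[
f\leftarrow f+\gamma_r\{Y_t-\mu_r(f(X_t))\}\Gamma_{J_r}^{\cA}(X_t,\cdot).
\]
The last iterate is $\wh f_r$.

\item \emph{Weights.} For each $j$ and each cell $I$ of length $1/J_r$, accumulate the sum over the epoch in
\[
\wh w_{rj}(u)=\max\Big\{\frac1r,\ \frac{J_r}{T_r}\sum_t\omega_{r-1}(\wh f_{r-1}(X_t))1(X_{tj}\in I)\Big\},\qquad u\in I.
\]

\item \emph{Pseudo-observations.} For each $j$, update
\begin{gather*}
\Sigma_j\leftarrow\Sigma_j+\Pi_{m_r}\wh f_{r-1,j}+\zeta_{tj}\Gamma_{m_r}(X_{tj},\cdot),\\
\zeta_{tj}=\frac{a_{r-1}(\wh f_{r-1}(X_t))\{Y_t-\mu_{r-1}(\wh f_{r-1}(X_t))\}}{\wh w_{r-1,j}(X_{tj})}.
\end{gather*}
\end{enumerate}
The sum $\Sigma_j$ is never reset. At any time, and for any bandwidth, the online estimate is
\begin{equation}\label{eq:est}
\wt\beta_j(x;h)=N^{-1}\langle\kappa_h(x,\cdot),\Sigma_j\rangle .
\end{equation}
The intercept is estimated by the constant term of the latest pilot.

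\citet{YY} centre the components with the weight $w$, so their target is $\beta_j-c_j$ with $c_j=\int\beta_jw/\int w$. To obtain it, subtract from \eqref{eq:est} the mean of $\wh f_{r-1,j}(X_{tj})$ over the last completed epoch $r$, weighted by $\omega_{r-1}(\wh f_{r-1}(X_t))$. Section \ref{sec:pf12} shows that this estimates $c_j$ with error $o_p(N^{-2/5})$. The convention therefore has no effect at first order.

\subsection{Bandwidth selection}\label{sec:h}

Let $r$ be the last completed epoch and $\delta_r=J_r^{-1/2}$. Compute a histogram $\wh p_{rj}$ as in Step 2, with unit weights, and put
\[
\wh\sigma_j^2=\int\frac{\wh p_{rj}}{\wh w_{rj}},\qquad
\wh\theta_j=\int_{\delta_r}^{1-\delta_r}\Big\{\frac{\wh f_{rj}(u+\delta_r)-2\wh f_{rj}(u)+\wh f_{rj}(u-\delta_r)}{\delta_r^2}\Big\}^2\wh p_{rj}(u)du .
\]
The online bandwidth $\wt h_j$ is $h_j^*$ with these estimates substituted. It is set to $1/2$ if that value is undefined or exceeds $1/2$.

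\section{Computational Details}\label{sec:comp}

The spaces $\cP_{m_r}$ are nested, so $\Sigma_j$ is described by $3m_r$ numbers. Steps 1 and 2 need $O(dJ_r)$ more. With $m_r\asymp2^{r/5}$ the total is $O(dN^{1/5})$, and only functions of one variable are stored. No equation is solved. The term $\Pi_{m_r}\wh f_{r-1,j}$ is constant during an epoch and can be added in bulk, after which an observation changes only $O(d)$ stored numbers.

A lower bound on memory has to count bits. An \emph{$M$-bit algorithm} keeps a state with at most $2^M$ possible values. The state after block $k$ is a measurable function of the previous state, the data in block $k$, and a random seed independent of the data. The output is a function of the last state and the seed. These functions may depend on $k$ and on the block sizes. The seed, and all computation within a block, are free.

The \emph{rounded version} of our algorithm makes the following changes after every update in epoch $r$. The iterate $f$ is projected onto the ball $\|f\|\le2^r$ and rounded to within $2^{-2r}$ in norm. The sums in Step 2 are rounded to multiples of $2^{-3r}$. For a large constant $C_1$, the value $\zeta_{tj}$ is clipped at $\pm2^{C_1r}$, and the orthonormal coefficients of $\Sigma_j$ are rounded to multiples of $2^{-C_1r}$. Each stored number then takes $O(r)$ bits, so this version uses $O(m_r\log N)$ bits.

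\section{Theoretical Analysis}\label{sec:th}

The following assumptions are used.
\begin{enumerate}
\item[(A1)] The density $p$ is Lipschitz and bounded away from zero on $[0,1]^d$.
\item[(A2)] The function $\mu$ has three continuous derivatives on $\R$, and $\mu'>0$. The function $V$ is positive with two continuous derivatives on the range of $\mu$. Also $E|Y|^{5/2}<\infty$.
\item[(A3)] Each $\beta_j$ has two continuous derivatives on $[0,1]$.
\item[(A4)] The kernel $\cK$ is a symmetric Lipschitz density on $\R$ that vanishes outside $[-1,1]$.
\item[(A5)] The powers of two $m_r$ are nondecreasing, and $c2^{r/5}\le m_r\le2^r$ for some $c>0$.
\end{enumerate}
A decreasing link is covered by changing the sign of $\beta$. Compared with \citet{YY}, we add that the kernel is Lipschitz. We drop the concavity of the quasilikelihood and the conditions on block sizes and starting values. Assumption (A5) only restricts a tuning parameter. For $t$ in epoch $r$, write $m_{(t)}=m_r$ and $\Pi_{(t)}=\Pi_{m_r}$. Theorems \ref{thm:AN} and \ref{thm:eff} hold for both the exact and the rounded version, as $N\to\infty$.

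\begin{thm}\label{thm:AN}
Assume (A1)--(A5). Let $h_j\asymp N^{-1/5}$ be deterministic, and let $h_j'$ be any random bandwidths with $h_j'/h_j\to1$ in probability. For $x_1,\ldots,x_d\in(0,1)$,
\[
\Big(v_{Nj}(x_j)^{-1/2}\big\{\wt\beta_j(x_j;h_j')-\beta_j(x_j)-\tfrac12\bar\nu h_j^2\beta_j''(x_j)\big\}\Big)_{j=1}^d\overset{d}{\longrightarrow}N(0,I_d).
\]
Here $v_{Nj}(x)\asymp N^{-4/5}$, and for $h_j\le x\le 1-h_j$,
\[
v_{Nj}(x)=\frac{1}{N^2w_j(x)}\sum_{t=1}^N\|\Pi_{(t)}\kappa_{h_j}(x,\cdot)\|^2\le\frac{\|\cK\|^2}{Nh_jw_j(x)} .
\]
\end{thm}

So the bias is the batch bias in \eqref{eq:batch}, and the variance is no larger than the batch variance. As in \citet{YY}, we compare leading terms of integrated errors. Put
\[
\eff(\wt\beta_j)=\IMSE_j(h_j^*)\Big/E\int\{\wt\beta_j(x;h_j^*)-\beta_j(x)\}^2p_j(x)dx .
\]
Part (i) below shows that estimating the bandwidth does not change the leading term.

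\begin{thm}\label{thm:eff}
Assume (A1)--(A5) and $\theta_j>0$.
\begin{enumerate}
\item[(i)] We have $\wt h_j/h_j^*\to1$ in probability, and $\|\wt\beta_j(\cdot;\wt h_j)-\wt\beta_j(\cdot;h_j^*)\|=o_p(N^{-2/5})$.
\item[(ii)] We have $\liminf\eff(\wt\beta_j)\ge1$.
\item[(iii)] If $m_r2^{-r/5}\to\infty$, however slowly, then $\eff(\wt\beta_j)\to1$. Moreover, for any $0<c_1<c_2$ and $H_N=[c_1N^{-1/5},c_2N^{-1/5}]$,
\begin{equation}\label{eq:equiv}
E\sup_{h\in H_N}\|\wt\beta_j(\cdot;h)-\beta_j^\circ(\cdot;h)\|^2=o(N^{-4/5}).
\end{equation}
This last conclusion does not need $\theta_j>0$.
\end{enumerate}
\end{thm}

Part (ii) replaces \eqref{eq:YY} by one, with $O(N^{1/5})$ stored numbers. Like \eqref{eq:YY}, it concerns a fixed $\beta$. The efficiency can exceed one because quadratic pieces exploit the continuity of $\beta_j''$, and this gain is not uniform in $\beta$.

No memory lower bound can hold for the risk at a single $\beta$, since an algorithm could simply output that function. One can ask instead for the memory needed to reproduce the full-data smoother, or to perform well uniformly. The next two theorems answer these questions. Let $n=\max_{k\le K}n_k$.

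\begin{thm}\label{thm:mem}
Assume (A1)--(A4), and let $h\asymp N^{-1/5}$ be deterministic.
\begin{enumerate}
\item[(i)] If $M_N/(N^{1/5}\log N)\to\infty$, then for suitable $m_r$ the rounded version satisfies \eqref{eq:equiv} and uses at most $M_N$ bits for all large $N$.
\item[(ii)] If $M_N$-bit algorithms have outputs $\check\beta_j$ with $\|\check\beta_j-\beta_j^\circ(\cdot;h)\|=o_p(N^{-2/5})$, then
\[
\frac{M_N}{N^{1/5}\log(2N/n)}\to\infty .
\]
This holds even if the algorithms know the distribution of $(X,Y)$.
\end{enumerate}
In particular, if $n\le N^{1-\delta}$ for some $\delta>0$, the condition in (i) is necessary and sufficient.
\end{thm}

The benchmark here is \eqref{eq:oracle}, so the theorem also applies to any batch estimate within $o_p(N^{-2/5})$ of it in $L_2$. For batch smooth backfitting itself we use only the limit law \eqref{eq:batch}.

For $s\ge1$, let $\mathcal H(s,B)$ be the following class of additive functions. The intercept and the derivatives of each component up to order $\lceil s\rceil-1$ are bounded by $B$. The last of these derivatives is H\"older with exponent $s-\lceil s\rceil+1$ and constant $B$. Define
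\[
\mathcal R(N,K,M)=\inf_{\check\beta}\sup_{\beta\in\mathcal H(s,B)}E\|\check\beta-\beta\|^2,
\]
where the infimum runs over the outputs of all $M$-bit algorithms.

\begin{thm}\label{thm:minimax}
Assume (A1) and (A2). Let the law of $Y$ given $X$ belong to a fixed regular one-parameter natural exponential family with variance function $V$, and let $n\le C_0N/K$. Then, for all integers $1\le K\le N$ and $M\ge1$,
\[
\mathcal R(N,K,M)\asymp N^{-\frac{2s}{2s+1}}+\Big\{\frac{\log(2K)}{NM}\Big\}^{\frac{s}{s+1}}+M^{-2s},
\]
with constants that do not depend on $N,K,M$. The upper bound needs neither the exponential family, nor the condition on $n$, nor knowledge of $p$.
\end{thm}

Normal, Bernoulli and Poisson responses are covered, and so is univariate regression. The first term is the batch rate. The last is the cost of storing the answer, as in \citet{ZL} and \citet{QL}. The middle term is the cost of updating it $K$ times. The batch rate is attainable exactly when $M$ is at least of order $N^{1/(2s+1)}\log(2K)$. Thus, when observations arrive one at a time, $O(N^{1/5})$ bits give minimax relative efficiency zero for $s=2$. Unlike \eqref{eq:est}, the algorithm behind Theorem \ref{thm:minimax} uses $N$, $s$ and $B$.

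\section*{Supplementary Materials}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}

\section{The pilot estimates}\label{sec:pilot}

This section treats $\beta\in\mathcal H(s,B)$ for any $s\ge1$, with pieces of degree $\lfloor s\rfloor$ and $J_r=2^{\lfloor r/(2s+2)\rfloor}$. The setting of Section \ref{sec:online} is the case $s=2$. Write $J=J_r$, so that $T_r\asymp J^{2s+2}$. The notation $A\lesssim A'$ means $A\le Cr^CA'$. Constants are uniform over $\mathcal H(s,B)$, and the rounding of Steps 1 and 2 is allowed throughout.

For bounded $r$, all the moments below are bounded, because $\mu_r$ grows linearly. We may therefore take $r$ so large that $\Lambda_{r-1}\ge\|\beta\|_\infty+1$ and $w_j\ge1/r$.

We use some elementary facts. The projection $\Pi_m$ acts cell by cell, preserves integrals, and is bounded on $L_1$ and $L_\infty$ uniformly in $m$. Also $|\Gamma_m|\le Cm$, so $\|f\|_\infty\le CJ^{1/2}\|f\|$ on $\cA_J$. By Taylor's formula, $\|\Pi_m\beta_j-\beta_j\|_\infty\le Cm^{-s}$, and this error is $o(m^{-2})$ for quadratic pieces under (A3). For a Lipschitz function $u$ the error is at most $Cm^{-1}\|u\|_{\Lip}$, where $\|u\|_{\Lip}$ is the supremum norm plus the Lipschitz constant. For additive $f$, we have $\|f_j\|\le\|f\|$ and $\|f_j\|_\infty\le2\|f\|_\infty$, and we write $\Pi_Jf=f_0+\sum_j\Pi_Jf_j$.

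\begin{lem}\label{lem:pilot}
The error $\Delta=\wh f_r-\beta$ equals $e+\Delta'$, where $e$ is deterministic, $\Delta'\in\cA_J$, and
\begin{gather}
\|e\|\le CJ^{-s},\qquad \|e\|_\infty\le CJ^{1/2-s},\qquad |\langle u,e\rangle|\le CJ^{-s-1}\|u\|_{\Lip},\label{eq:e}\\
E\|\Delta'\|^2\lesssim J^{-2s-1},\qquad E\|\Delta\|_\infty^2\lesssim J^{1-2s},\label{eq:Delta}\\
E\|\wh w_{rj}-w_j\|_\infty^2\lesssim J^{-2}+J^{1-2s}.\label{eq:what}
\end{gather}
The last bound in \eqref{eq:e} holds for every Lipschitz $u$ on $[0,1]^d$.
\end{lem}

\begin{proof}
The weight $\varpi=\mu'(\beta)p$ is Lipschitz and bounded away from zero. Let $f^*$ be the projection of $\beta$ onto $\cA_J$ in $L_2(\varpi)$, and put $e=f^*-\beta$. Comparison with $\Pi_J\beta$ gives $\|e\|\le CJ^{-s}$, and then
\[
\|e\|_\infty\le\|\Pi_J\beta-\beta\|_\infty+CJ^{1/2}\|f^*-\Pi_J\beta\|\le CJ^{1/2-s}.
\]
Given $u$, let $\chi$ be the projection of $u/\varpi$ in $L_2(\varpi)$ onto the closed space of all additive functions. Then $\|\chi\|\le C\|u\|_\infty$. Testing against functions of $x_j$ yields
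\[
\chi_j(x_j)\int\varpi\,dx_{-j}=\int\{u-\varpi(\chi-\chi_j)\}dx_{-j}.
\]
Since $\chi-\chi_j$ does not depend on $x_j$, it follows that $\|\chi_j\|_{\Lip}\le C\|u\|_{\Lip}$. As $e$ is additive and $\varpi$-orthogonal to $\cA_J$,
\[
|\langle u,e\rangle|=|\langle\varpi\chi,e\rangle|=|\langle\varpi(\chi-\Pi_J\chi),e\rangle|\le CJ^{-s-1}\|u\|_{\Lip}.
\]

For $f\in\cA_J$, let $\Psi(f)$ be the Lebesgue projection of $\{\mu_r(f)-\mu_r(\beta)\}p$ onto $\cA_J$. Given the current iterate $f$, the increment in Step 1 has mean $-\gamma_r\Psi(f)$. Its squared norm has mean at most $C\gamma_r^2Jr^2(1+\|f-f^*\|^2)$. Since $\mu_r'\ge1/r$,
\[
\langle\Psi(f)-\Psi(f^*),f-f^*\rangle\ge(c/r)\|f-f^*\|^2 .
\]
Next, $\mu_r(f^*)-\mu_r(\beta)=\mu'(\beta)e+O(re^2)$, and the linear term contributes nothing to $\Psi(f^*)$. Because $s\ge1$,
\[
\|\Psi(f^*)\|\le Cr\|e\|\|e\|_\infty\le CrJ^{-s-1/2}.
\]
Let $\epsilon_i^2$ be the value of $E\|f-f^*\|^2$ after $i$ updates. Expand the square, apply Young's inequality to the term containing $\Psi(f^*)$, and use $\gamma_rJr^3\to0$. With a new $c>0$,
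\[
\epsilon_i^2\le(1-c\gamma_r/r)\epsilon_{i-1}^2+Cr^3\gamma_rJ^{-2s-1}+Cr^2\gamma_r^2J .
\]
In the rounded version, the projection does not increase the distance to $f^*$. By Young's inequality the rounding at worst halves $c$ and adds $C(r/\gamma_r)2^{-4r}\le C\gamma_r^2$. In both versions, after $T_r$ updates,
\[
E\|\wh f_r-f^*\|^2\le Ce^{-c'r^2}+Cr^4J^{-2s-1}+Cr^3\gamma_rJ\lesssim J^{-2s-1}.
\]
This is the first part of \eqref{eq:Delta}. The second follows from \eqref{eq:e} and $\|\Delta'\|_\infty\le CJ^{1/2}\|\Delta'\|$.

Finally, condition on $\wh f_{r-1}$. On each cell, the mean of the normalized sum in Step 2 differs from $w_j$ by $\lesssim J^{-1}+\|\wh f_{r-1}-\beta\|_\infty$, and its variance is $\lesssim J/T_r$. The sum of the variances over the cells is $\lesssim J^2/T_r\le CJ^{-2}$. Taking the maximum with $1/r$ does not increase the error, and rounding contributes at most $J2^{-3r}$. This proves \eqref{eq:what}.
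\end{proof}

\begin{lem}\label{lem:pseudo}
Let $\mathcal F_r$ be generated by the first $r$ epochs. For a new observation $(X,Y)$, compute $\zeta_j$ as in Step 3 from $\wh f_r$ and $\wh w_{rj}$, and $\zeta_j^\circ$ as in \eqref{eq:oracle}. There is an $\mathcal F_r$-measurable function $R_{rj}$ such that, for every bounded $\varphi$,
\[
E\{\zeta_j\varphi(X_j)\mid\mathcal F_r\}=\langle\varphi,\beta_j-\wh f_{rj}+R_{rj}\rangle .
\]
Moreover,
\[
E\|R_{rj}\|^2\lesssim J^{-2s-1},\qquad \sup_xE\{(\zeta_j-\zeta_j^\circ)^2\mid X=x\}\lesssim J^{-1}.
\]
If $s=2$, then also $E\|R_{rj}\|_\infty\lesssim J^{-5/2}$.
\end{lem}

\begin{proof}
Write $a_r(\wh f_r)\{\mu_r(\beta)-\mu_r(\wh f_r)\}=-\omega(\beta)\Delta+\rho$. The functions $a_r$ and $\mu_r'$ are bounded by $r$ and have Lipschitz constant at most $r$. Hence
\[
|\rho|\lesssim\min(|\Delta|,\Delta^2)\le4e^2+2|\Delta'|,
\]
where the second inequality follows by separating the cases $|\Delta'|\le|e|$ and $|\Delta'|>|e|$. The required identity holds with
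\[
R_{rj}=\Big(1-\frac{w_j}{\wh w_{rj}}\Big)\Delta_j-\frac1{\wh w_{rj}}\int w(\Delta-\Delta_j)dx_{-j}+\frac1{\wh w_{rj}}\int\rho p\,dx_{-j}.
\]
Put $\eta=\|\wh w_{rj}-w_j\|_\infty$, and recall that $\wh w_{rj}\ge1/r$. The factor multiplying $\Delta_j$ is $\lesssim\min(1,\eta)$ in absolute value. At $x_j=z$, the first integral equals $\langle u,\Delta\rangle$, where $u$ is $w$ with its $j$th argument frozen at $z$; here we use $\int\Delta_j=0$. By \eqref{eq:e}, this integral is at most $C(J^{-s-1}+\|\Delta'\|)$ in absolute value, uniformly in $z$. Therefore
\begin{align*}
\|R_{rj}\|&\lesssim\eta\|e\|+J^{-s-1}+\|e\|\|e\|_\infty+\|\Delta'\|,\\
\|R_{rj}\|_\infty&\lesssim\eta\|\Delta\|_\infty+J^{-s-1}+\|\Delta'\|+\|\Delta\|_\infty^2 .
\end{align*}
Also $|\zeta_j-\zeta_j^\circ|\lesssim\{1+|Y-\mu(\beta(X))|\}(\|\Delta\|_\infty+\eta)$. All three bounds now follow from Lemma \ref{lem:pilot} and the Cauchy--Schwarz inequality.
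\end{proof}

\section{Proofs of Theorems \ref{thm:AN} and \ref{thm:eff}}\label{sec:pf12}

Abbreviate $\kappa=\kappa_h(x,\cdot)$. For $h\le1/2$, the range of integration in $\nu_l$ contains $[0,1]$ or $[-1,0]$, so $\nu_0\nu_2-\nu_1^2$ is bounded away from zero. By (A4), $\kappa$ is Lipschitz in $u$ with constant $Ch^{-2}$, it is locally Lipschitz in $h$, and
\begin{equation}\label{eq:kappa}
|\kappa(u)|+|h\partial_h\kappa(u)|\le Ch^{-1}1(|u-x|\le h)
\end{equation}
almost everywhere. Since $\kappa$ reproduces linear functions,
\begin{equation}\label{eq:bias}
\langle\kappa,\beta_j\rangle-\beta_j(x)=\tfrac12\bar\nu h^2\beta_j''(x)+o(h^2)
\end{equation}
uniformly on $[h,1-h]$, and the left side is $O(h^2)$ elsewhere. For absolutely continuous $\varphi$ on $H_N$, we have
\begin{equation}\label{eq:sob}
\sup_{H_N}\varphi^2\le C\int_{H_N}\{\varphi^2+|\varphi|\,|h\varphi'|\}\frac{dh}{h}.
\end{equation}

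\paragraph{Linearization.}
Define
\[
\beta_j^\dagger(x;h)=\langle\kappa,\beta_j\rangle+Z_j(x;h),\qquad
Z_j(x;h)=\frac1N\sum_t\zeta_{tj}^\circ(\Pi_{(t)}\kappa)(X_{tj}).
\]
Let $R_{(t)}=R_{r-1,j}$ for $t$ in epoch $r$. By Lemma \ref{lem:pseudo}, the exact version satisfies $\wt\beta_j-\beta_j^\dagger=\langle\kappa,\Xi\rangle+D(x;h)$. Here
\[
\Xi=\frac1N\sum_t\{\Pi_{(t)}\beta_j-\beta_j+\Pi_{(t)}R_{(t)}\},
\]
and $D$ is the average of the variables $(\zeta_{tj}-\zeta_{tj}^\circ)(\Pi_{(t)}\kappa)(X_{tj})$, each centred at its conditional mean given the past. By (A5) and Lemma \ref{lem:pseudo},
\[
E\|\Xi\|_\infty+(E\|\Xi\|^2)^{1/2}\le\frac1N\sum_t\{o(t^{-2/5})+Ct^{-5/12}\log^C(2t)\}=o(N^{-2/5}).
\]
By \eqref{eq:kappa}, $\sup_{h\in H_N}|\langle\kappa,\Xi\rangle|$ is at most $CN^{1/5}\int_{|u-x|\le c_2N^{-1/5}}|\Xi(u)|du$. Its supremum norm is thus at most $C\|\Xi\|_\infty$, and its $L_2$ norm is at most $C\|\Xi\|$.

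The summands of $D$ are martingale differences and are linear in $\kappa$. Hence, uniformly in $x$ and $h\in H_N$,
\[
ED^2+E(h\partial_hD)^2\le\frac{C}{N^2h}\sum_tt^{-1/6}\log^C(2t)=o(N^{-4/5}).
\]
Together with \eqref{eq:sob}, these bounds give
\begin{equation}\label{eq:lin}
\sup_xE\sup_{h\in H_N}|\wt\beta_j-\beta_j^\dagger|=o(N^{-2/5}),\qquad
E\sup_{h\in H_N}\|\wt\beta_j-\beta_j^\dagger\|^2=o(N^{-4/5}).
\end{equation}

In the rounded version $\|\wh f_{r-1}\|_\infty\le2^{Cr}$, so $E|\zeta_{tj}|^{5/2}\le2^{Cr}$ in epoch $r$, with $C$ independent of $C_1$. Clipping therefore has mean squared error at most $2^{Cr-C_1r/2}$. Recall that $|\Gamma_{m_r}|\le C2^r$. For large $C_1$, clipping and rounding change each increment of $\Sigma_j$ by a function whose supremum norm has root mean square $O(2^{-2r})$. These errors are summable over $t$. They change \eqref{eq:est} by $O(1/N)$ in the same sense, so \eqref{eq:lin} persists.

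\paragraph{Random bandwidths.}
We have $E(\zeta_{tj}^\circ\mid X_t)=0$ and $E\{(\zeta_{tj}^\circ)^2\varphi(X_{tj})\}=\int\varphi/w_j$. So \eqref{eq:kappa} gives $E(h\partial_hZ_j)^2\le C/(Nh)$. For $0<\delta<1/2$ it follows that
\[
E\sup_{|h'/h-1|\le\delta}|Z_j(x;h')-Z_j(x;h)|^2\le C\delta^2N^{-4/5}.
\]
This supremum may also be integrated over $x$. By \eqref{eq:bias} and \eqref{eq:lin}, replacing $h$ by a random $h'$ with $h'/h\to1$ in probability changes $\wt\beta_j$ by $o_p(N^{-2/5})$, both at interior points and in $L_2$.

\paragraph{Proof of Theorem \ref{thm:AN}.}
It remains to treat the sums $Z_j(x_j;h_j)$ of independent variables. The function $\Pi_{(t)}\kappa$ vanishes beyond distance $h_j+1/m_{(t)}$ from $x$, and $w_j$ is Lipschitz. Consequently, uniformly in $x$,
\begin{equation}\label{eq:var}
\mathrm{var}\,Z_j(x;h_j)=\frac1{N^2}\sum_t\int\frac{(\Pi_{(t)}\kappa)^2}{w_j}=v_{Nj}(x)+O(N^{-1}).
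\end{equation}
The upper bound for $v_{Nj}$ holds because $\|\Pi_{(t)}\kappa\|\le\|\kappa\|$. Since $\int\Pi_{(t)}\kappa=1$, we also have $\|\Pi_{(t)}\kappa\|^2\ge(2h_j+2/m_{(t)})^{-1}$, whence $v_{Nj}\ge cN^{-4/5}$. The $L_1$ norms of $\Pi_{(t)}\kappa$ are bounded, so the covariances between different components are $O(1/N)$.

Each summand of $N^{2/5}Z_j$ is at most $CN^{-2/5}|\zeta_{tj}^\circ|$ in absolute value. The Lindeberg sums are thus bounded by expressions of the form
\[
CN^{1/5}E\big\{(\zeta_j^\circ)^21(|\zeta_j^\circ|>\epsilon N^{2/5})\big\}
\le C\epsilon^{-1/2}E\big\{|\zeta_j^\circ|^{5/2}1(|\zeta_j^\circ|>\epsilon N^{2/5})\big\}\to0 .
\]
The theorem follows from the Lindeberg--Feller theorem and \eqref{eq:bias}.\qed

\paragraph{Proof of Theorem \ref{thm:eff}.}
By Lemma \ref{lem:pilot}, $\|\wh f_{rj}-\beta_j\|_\infty/\delta_r^2$ and $\|\wh w_{rj}-w_j\|_\infty$ tend to zero in probability. The argument for \eqref{eq:what} applies to $\wh p_{rj}$ as well. Under (A3), the second difference quotients of $\beta_j$ converge uniformly to $\beta_j''$. So $\wh\theta_j$ and $\wh\sigma_j^2$ are consistent, and (i) follows from the paragraph on random bandwidths.

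By \eqref{eq:bias} and \eqref{eq:var}, $E\int(\beta_j^\dagger-\beta_j)^2p_j\le\IMSE_j(h)+o(N^{-4/5})$; the two boundary strips contribute $O(h^5+N^{-1})$. With \eqref{eq:lin}, this proves (ii).

For (iii), the Lipschitz bound on $\kappa$ gives $\|\Pi_m\kappa-\kappa\|^2\le Ch^{-1}\min\{1,(mh)^{-2}\}$. Thus, uniformly in $x$ and $h\in H_N$,
\[
E(\beta_j^\dagger-\beta_j^\circ)^2\le\frac{C}{N^2h}\sum_t\min\{1,(m_{(t)}h)^{-2}\}=o(N^{-4/5}).
\]
Also $E\{h\partial_h(\beta_j^\dagger-\beta_j^\circ)\}^2=O(N^{-4/5})$. Now \eqref{eq:sob}, the Cauchy--Schwarz inequality and \eqref{eq:lin} give \eqref{eq:equiv}. Since $E\int(\beta_j^\circ-\beta_j)^2p_j=\IMSE_j(h)+o(N^{-4/5})$, the efficiency tends to one.\qed

\paragraph{The intercept and the centring.}
By Lemma \ref{lem:pilot}, the latest two pilots satisfy $\|\Delta\|_\infty^2=o_p(N^{-2/5})$, and $\langle u,\Delta\rangle=o_p(N^{-2/5})$ for every fixed Lipschitz $u$. The choice $u=1$ handles the intercept. The estimate of $c_j$ is a ratio of two averages. Given the pilot, and on the event $\|\Delta\|_\infty\le1$, their standard deviations are $O(N^{-1/2})$. Up to $O(\|\Delta\|_\infty^2)$, their means are
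\[
\int w\beta_j+\Big\langle\omega'(\beta)\beta_jp+w_j-\int w,\ \Delta\Big\rangle
\qquad\text{and}\qquad
\int w+\langle\omega'(\beta)p,\Delta\rangle .
\]
The ratio is therefore $c_j+o_p(N^{-2/5})$.

\section{An information inequality}

\begin{lem}\label{lem:info}
Let $N$ independent observations arrive in blocks of size at most $n\le N$. Let $u_t\in\R^q$ be a centred function of the $t$th observation, with
\[
E\exp(\lambda^\top u_t)\le\exp(v|\lambda|^2)\qquad\text{whenever }|\lambda|\le1/b .
\]
Suppose $b^2M\le vN^{4/5}$. If $F\in\R^q$ is the output of an $M$-bit algorithm and $|F|\le1$, then, for an absolute constant $C$,
\[
E\Big(F^\top\sum_{t=1}^Nu_t\Big)\le C\Big\{\frac{vNM}{\log(2N/n)}\Big\}^{1/2}.
\]
\end{lem}

\begin{proof}
By conditioning on the seed, we may assume that the algorithm is deterministic. Put $\ell=\max(n,N^{9/10})$. Merge consecutive blocks into groups, closing a group as soon as it has at least $\ell$ observations. After adding empty groups if necessary, there are $Q=\lceil N/\ell\rceil\le2N/\ell$ groups, each of size at most $2\ell$. Put $L=\lfloor\log_2(2Q)\rfloor$. Since $N/\ell\ge(N/n)^{1/10}$, we have $L\ge\log_2(2N/n)/20$.

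Let $S_i$ be the state after group $i$, and let $U_i$ be the sum of the $u_t$ in that group. For $i\le0$ and $i>Q$, regard group $i$ as empty and the state as unchanged. For $D\in\{1,2,4,\ldots,2^{L-1}\}$, the \emph{window} $(i,D)$ consists of the groups $k$ with $i-2D<k\le i-D$. Let $I_{i,D}$ be the mutual information between $S_i$ and the data in this window, given $S_{i-2D}$.

The state $S_{i-D}$ is determined by $S_{i-2D}$ and the window, and later data are independent of both. Therefore, with $H$ denoting entropy in nats,
\[
I_{i,D}=H(S_i\mid S_{i-2D})-H(S_i\mid S_{i-D}).
\]
For fixed $i$, the sum over $D$ telescopes and is at most $H(S_i)\le M$. Since $D\le Q$, we have $I_{i,D}=0$ unless $1\le i\le3Q$. So there is a scale $D$, fixed from now on, with
\begin{equation}\label{eq:scale}
\sum_iI_{i,D}\le3QM/L .
\end{equation}

Let $F_i$ be the conditional mean of $F$ given the groups up to $i$. This is a martingale, and $F_i$ is a function of $S_i$. Put $\delta_i=F_i-F_{i-2D}$. Then $|\delta_i|\le2$, and orthogonality of martingale increments gives $\sum_iE|\delta_i|^2\le2D$. Let $W_i$ be the sum of the $U_k$ in window $(i,D)$. It is centred, independent of $F_{i-2D}$, and determined by the groups up to $i$. Hence $EF^\top W_i=E\delta_i^\top W_i$. Each group lies in exactly $D$ windows, so
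\begin{equation}\label{eq:windows}
D\,E\Big(F^\top\sum_tu_t\Big)=\sum_iE\delta_i^\top W_i .
\end{equation}

The variational formula for relative entropy states that if $E\exp\phi(y,Z)\le1$ for each fixed $y$, then $E\phi(S,Z)\le I(S;Z)$. Apply it conditionally on $S_{i-2D}$, with $S=S_i$, with $Z$ the data in the window, and with
\[
\phi=\tau\delta_i^\top W_i-2\ell Dv\tau^2|\delta_i|^2,\qquad 0<\tau\le1/(2b).
\]
The hypothesis holds because $\delta_i$ is a function of $(S_{i-2D},S_i)$, and the window has at most $2\ell D$ observations, all independent of $S_{i-2D}$. Summing over $i$ and using \eqref{eq:scale} and \eqref{eq:windows}, we obtain
\[
\tau D\,E\Big(F^\top\sum_tu_t\Big)\le\frac{3QM}{L}+4v\ell(\tau D)^2 .
\]
Choose $\tau D=\{QM/(8v\ell L)\}^{1/2}$. This is admissible, because $b^2M\le v\ell^2/N$ implies $b^2QM\le2v\ell$. The expectation is then at most $10(vQ\ell M/L)^{1/2}$, and $Q\ell\le2N$.
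\end{proof}

\section{Proof of Theorem \ref{thm:mem}}

Part (i) follows from Theorem \ref{thm:eff}(iii) and the count in Section \ref{sec:comp}, on letting $m_r2^{-r/5}$ diverge slowly enough.

For (ii), suppose that $M_N\le C_*N^{1/5}\log(2N/n)$ along a subsequence, and work along it. Fix an integer $A$. Constants written $C_A$ may depend on $A$; the constants $c$, $C$ and $v$ do not.

Convolution with $\cK$ is injective on bounded functions supported in $[1,2]$. Indeed, their Fourier transforms are analytic, and that of $\cK$ is nonzero near the origin. By Gram--Schmidt there are such functions $\psi_1,\ldots,\psi_A$ for which the $\cK*\psi_l$ are orthonormal. For $0\le i<\lfloor1/(3h)\rfloor$ and $1\le l\le A$, put
\[
\phi_{il}(x)=h^{-1/2}\psi_l(x/h-3i),\qquad \Phi_{il}(u)=h^{-1/2}(\cK*\psi_l)(u/h-3i).
\]
Each $\phi_{il}$ is supported in $[h,1-h]$, so $\int\phi_{il}(x)\kappa_h(x,u)dx=\Phi_{il}(u)$. The vector $\Phi$ has $q=A\lfloor1/(3h)\rfloor$ orthonormal coordinates, and $|\Phi(u)|^2\le C_A/h$. Define
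\[
U=N\big(\langle\phi_{il},\beta_j^\circ-E\beta_j^\circ\rangle\big)_{i,l}=\sum_t\zeta_{tj}^\circ\Phi(X_{tj}),\qquad
\check U=N\big(\langle\phi_{il},\check\beta_j-E\beta_j^\circ\rangle\big)_{i,l}.
\]
The vector $\check U$ is an output of the algorithm, and
\[
|\check U-U|\le C_AN\|\check\beta_j-\beta_j^\circ\|=o_p\{(qN)^{1/2}\}.
\]

Let $\zeta_t'$ be $\zeta_{tj}^\circ1(|\zeta_{tj}^\circ|\le\log N)$ minus its conditional mean given $X_t$. Put $u_t=\zeta_t'\Phi(X_{tj})$ and $U'=\sum_tu_t$. Then $|u_t|\le b:=C_Ah^{-1/2}\log N$, and
\[
E|U-U'|^2\le C_ANh^{-1}E\{(\zeta_j^\circ)^21(|\zeta_j^\circ|>\log N)\}=o(qN).
\]
Since $w_j$ is bounded above and below, $E|U'|^2\asymp qN$ for large $N$, and $E(\lambda^\top u_t)^2\le v|\lambda|^2$, with constants free of $A$. By independence,
\[
E|U'|^4\le3(E|U'|^2)^2+b^2E|U'|^2\le4(E|U'|^2)^2
\]
for large $N$. H\"older's inequality then gives $E|U'|\ge c(qN)^{1/2}$.

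Take $F=\check U/|\check U|$, with $F=0$ if $\check U=0$. Then
\[
F^\top U'\ge|U'|-2\min(|\check U-U'|,|U'|).
\]
The minimum, divided by $(qN)^{1/2}$, tends to zero in probability and is bounded in mean square. Hence $EF^\top U'\ge\{c-o(1)\}(qN)^{1/2}$.

On the other hand, Lemma \ref{lem:info} applies. Its moment condition follows from $e^z\le1+z+z^2$ for $|z|\le1$, and $b^2M_N=O(N^{2/5}\log^3N)$. We conclude that $q\le CM_N/\log(2N/n)\le CC_*N^{1/5}$ for large $N$. Since $q\sim A/(3h)$, this bounds $A$ by a constant multiple of $C_*$. But $A$ was arbitrary, which is a contradiction.\qed

\section{Proof of Theorem \ref{thm:minimax}}

\paragraph{Lower bound.}
Let $\psi$ be smooth with compact support in $(0,1)$, with $\int\psi=0$ and $\|\psi\|=1$. For an integer $m$, the functions $\Phi_i(x)=m^{1/2}\psi(mx_1-i)$, $0\le i<m$, are orthonormal. Put $\alpha=c_3m^{-s-1/2}$. For small $c_3$, the function $\beta_\vartheta=\vartheta^\top\Phi$ lies in $\mathcal H(s,B)$ for all $\vartheta\in[-\alpha,\alpha]^m$. Given an output $\check\beta$, let $\wh\vartheta$ be the vector $(\langle\check\beta,\Phi_i\rangle)_i$ projected onto this cube. Then $\|\check\beta-\beta_\vartheta\|\ge|\wh\vartheta-\vartheta|$ and $|\wh\vartheta|\le\alpha m^{1/2}$.

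The score for $\vartheta$ is $U=\sum_tu_t$, where
\[
u_t=a(\beta_\vartheta(X_t))\{Y_t-\mu(\beta_\vartheta(X_t))\}\Phi(X_t).
\]
Give $\vartheta$ the prior density $\varrho(\vartheta)=\prod_i\alpha^{-1}\cos^2\{\pi\vartheta_i/(2\alpha)\}$, for which $E|\nabla\log\varrho|^2=m\pi^2/\alpha^2$. Integration by parts in each $\vartheta_i$, as in the proof of the van Trees inequality \citep{GL}, gives $E(\wh\vartheta-\vartheta)^\top(U+\nabla\log\varrho)=m$. Since $E_\vartheta U=0$,
\begin{equation}\label{eq:vT}
m\le\sup_\vartheta E_\vartheta\wh\vartheta^\top U+\pi\alpha^{-1}m^{1/2}(E|\wh\vartheta-\vartheta|^2)^{1/2}.
\end{equation}
Whenever the supremum is at most $m/2$, the risk is therefore at least $m\alpha^2/(4\pi^2)=cm^{-2s}$.

First take $m=\lceil N^{1/(2s+1)}\rceil$. As $E_\vartheta|U|^2\le CNm$, the supremum is at most $C\alpha mN^{1/2}\le Cc_3m$. For small $c_3$ this gives the first term of the rate.

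The second term is dominated by the first unless $M\le N^{1/(2s+1)}\log(2K)$. In that case take $m=\lceil\{NM/\log(2K)\}^{1/(2s+2)}\rceil\le2N^{1/3}$. A regular exponential family has uniformly bounded exponential moments on compact parameter sets. So $E_\vartheta\exp(\lambda^\top u_t)\le\exp(v|\lambda|^2)$ for $|\lambda|\le1/b$, with $b=Cm^{1/2}$ and $v$ constant. We have $b^2M\le CN^{2/3}\log(2N)\le vN^{4/5}$ after enlarging $v$. Also $2N/n\ge\max(2,2K/C_0)$, so $\log(2N/n)\ge c\log(2K)$. By Lemma \ref{lem:info}, the supremum in \eqref{eq:vT} is at most
\[
C\alpha m^{1/2}\{NM/\log(2K)\}^{1/2}\le Cc_3m .
\]
This gives the second term.

For the third term, take $m=16M$ and draw $\vartheta$ uniformly from $\{-\alpha,\alpha\}^m$. For a fixed seed, $\wh\vartheta$ has at most $2^M$ values. By Hoeffding's inequality, the probability that one of them has the wrong sign in fewer than $m/4$ places is at most $2^Me^{-m/8}\le1/2$. The risk is thus at least $m\alpha^2/8=cM^{-2s}$.

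\paragraph{Upper bound.}
Put
\[
m_*=\min\big[N^{1/(2s+1)},\ \{NM/\log(2K)\}^{1/(2s+2)},\ M\big].
\]
It suffices to attain risk $O(m_*^{-2s})$ with $O(M)$ bits. Indeed, we can then divide $M$ by a constant, and output zero when $M$ is smaller than that constant. Let $c_4>0$ be small. If $c_4m_*<1$, output zero. Otherwise let $m$ be the largest power of two not exceeding $c_4m_*$, and let $T=T_r$ be the smallest power of two not less than $m^{2s+1}$.

Run the rounded Steps 1 and 2, in the form of Section \ref{sec:pilot}, through epoch $r$. Then freeze $\wh f_r$ and the $\wh w_{rj}$. This takes fewer than $2T$ observations. As $J_r\asymp m^{(2s+1)/(2s+2)}$, it takes $O(rJ_r)=O(m)$ bits. Since $(2s+1)^2>2s(2s+2)$, Lemmas \ref{lem:pilot} and \ref{lem:pseudo} give
\begin{equation}\label{eq:frozen}
E(\wh f_{r0}-\beta_0)^2+\sum_jE\|R_{rj}\|^2\le Cm^{-2s},\qquad \sup_xE(\zeta_j^2\mid X=x)\le C .
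\end{equation}

We use a multiresolution orthonormal basis of $\cP_m$, as in \citet{Al}. It consists of a basis of $\cP_1$, assigned to level zero, and of $O(2^l)$ functions at each level $l$ with $2^l<m$. Each of the latter lies in $\cP_{2^{l+1}}$, is supported in one cell of length $2^{-l}$, and is orthogonal to $\cP_{2^l}$. By Taylor's formula, a coefficient of $\beta_j$ at level $l$ lies in a known interval $[-C2^{-l(s+1/2)},C2^{-l(s+1/2)}]$.

Put $K'=\min(K,T)$, $\ell=\log(2K')$ and $G=\lceil m\ell/M\rceil$. Divide the $O(m)$ coefficients of all the components into $G$ groups, each of size $O(M/\ell+1)$. Give each group its own segment of $T$ consecutive observations. There are enough data, because for small $c_4$
\[
(G+2)T\le2m^{2s+1}(3+m\ell/M)\le(6c_4^{2s+1}+2c_4^{2s+2})N\le N .
\]

Consider a coefficient $\vartheta=\langle\beta_j,\phi\rangle$. Given the frozen pilot, the variables
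\[
z_t=\langle\wh f_{rj},\phi\rangle+\zeta_{tj}\phi(X_{tj})
\]
in its segment are independent and identically distributed. Their mean is $\vartheta+\rho_\phi$, where $\rho_\phi=\langle R_{rj},\phi\rangle$. By \eqref{eq:frozen}, their variance $\sigma_\phi^2$ satisfies $E\sigma_\phi^2\le C$.

The block boundaries cut the segment into at most $K'$ pieces. Let $t_k$ be the number of observations in the first $k$ pieces, with $t_0=0$ and $\wh\vartheta_0=0$. After piece $k$, compute $(t_{k-1}\wh\vartheta_{k-1}+\sum z_t)/t_k$, the sum being over that piece. Clip this value to the known interval, round it to a multiple of $T^{-1/2}/K'$, and call the result $\wh\vartheta_k$. At the end of the segment, round once more, to a multiple of $T^{-1/2}$.

Clipping does not increase the error. So the conditional root mean square $\epsilon_k$ of $t_k(\wh\vartheta_k-\vartheta)$ satisfies
\[
\epsilon_k\le\{\epsilon_{k-1}^2+(t_k-t_{k-1})\sigma_\phi^2\}^{1/2}+(t_k-t_{k-1})|\rho_\phi|+T^{1/2}/K' .
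\]
By induction, $\epsilon_k\le\sigma_\phi t_k^{1/2}+t_k|\rho_\phi|+kT^{1/2}/K'$. The final coefficient thus has conditional root mean square error at most $(\sigma_\phi+2)T^{-1/2}+|\rho_\phi|$. Output $\wh f_{r0}$ plus the $d$ estimated expansions. By Bessel's inequality, \eqref{eq:frozen} and $\|\Pi_m\beta_j-\beta_j\|\le Cm^{-s}$, the risk is at most $C(m/T+m^{-2s})\le Cm_*^{-2s}$.

It remains to count bits. A finished coefficient at level $l$ takes $O\{1+\log(m/2^l)\}$ bits, and these sum to $O(m)$. Only one group is active at a time, and each of its coefficients needs $O(\ell)$ further bits. That adds $O(M+\ell)$. Since $\ell\le\log(2T)=O(m)$ and $m\le M$, the total is $O(M)$.\qed

\end{document}
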